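\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\eps}{\epsilon}

\title{Lines with many intersections that avoid low degree surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct $L$ lines in $\RR^3$ with at most $10$ lines in any plane or degree $2$ surface and with $\gtrsim L^{4/3}$ intersection points. If $S$ lines are allowed in each such surface, where $10 \le S \le L^{1/4}$, we obtain $\gtrsim L^{4/3} S^{2/3}$ intersection points. Similar examples exist for surfaces of any fixed degree. The proof uses a lattice of lines over $\ZZ[\sqrt 2]$ and a random polynomial over a finite field.
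\end{abstract}

\maketitle

The purpose of this paper is to show that lines in $\RR^3$ can intersect very often without clustering in any surface of low degree. If $\LL$ is a set of lines, let $P_2(\LL)$ be the set of points lying on at least two of them.

\begin{theorem} \label{main}
There is a constant $c>0$ with the following property. For each $L \ge 2$ there is a set $\LL$ of at most $L$ lines in $\RR^3$, with at most $10$ lines in any plane or degree $2$ surface, so that
$$ |P_2(\LL)| \ge c L^{4/3}. $$
\end{theorem}

Guth and Katz \cite{GK} proved that $L$ lines with at most $S$ in any plane or degree $2$ surface obey
\begin{equation} \label{gk}
|P_2(\LL)| \lesssim SL + L^{3/2}.
\end{equation}
This is sharp for $S \ge L^{1/2}$. In the introduction to \cite{Gu}, Guth points out that the problem is open for small $S$, and he singles out $S=10$. We know of no earlier example with bounded $S$ and more than $L^{1+o(1)}$ intersection points.

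Theorem \ref{main} falls short of a solution of this problem. It shows that the exponent for $S=10$ lies between $4/3$ and $3/2$. We do not improve the upper bound, and we do not prove a new restriction estimate.

The construction works for all $S$ and for surfaces of every degree.

\begin{theorem} \label{general}
For each $D \ge 2$ there are constants $S_D$ and $c_D>0$ so that the following holds. If $L \ge 2$ and $S \ge S_D$, then there is a set $\LL$ of at most $L$ lines in $\RR^3$, with at most $S$ lines in any algebraic surface of degree at most $D$, so that
$$ |P_2(\LL)| \ge c_D \min \left( L^{4/3} S^{2/3}, L^{3/2} \right). $$
We can take $S_2 = 10$.
\end{theorem}

Surfaces are allowed to be reducible. Theorem \ref{main} is the case $D=2$, $S=10$. At the other end of the range, Theorem \ref{general} matches (\ref{gk}) for $L^{1/4} \le S \le L^{1/2}$.

Two intersecting lines always lie in a plane. At a small cost, we can arrange that no plane contains a third line.

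\begin{theorem} \label{nothree}
For each $\eps>0$ and $L \ge 2$ there is a set $\LL$ of at most $L$ lines in $\RR^3$, no three coplanar, no three concurrent, and at most $10$ in any degree $2$ surface, so that $|P_2(\LL)| \ge c_\eps L^{(4/3) - \eps}$.
\end{theorem}

\subsection{Background on incidence geometry and restriction}

The restriction estimate in \cite{Gu} is modelled on the following incidence theorem from the same paper. For each $\eps>0$ there is a degree $D$ so that $L$ lines with at most $S$ in any surface of degree $D$ have at most $C(\eps,S) L^{(3/2)+\eps}$ intersection points. The exponent $3/2$ comes from polynomial partitioning. It reappears in the estimate for wave packets, where it leads to the exponent $3.25$.

The restriction problem has since been taken much further by other methods. OpenAI has released a proof of the local smoothing conjecture in all dimensions, which implies the restriction conjecture for the sphere and the paraboloid; see \cite{Wa} for an exposition. The model incidence problem has remained open.

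One might hope that the exponent $3/2$ in the model problem could be lowered to $1$. A set of $L$ lines depends on $4L$ parameters, and each intersection is one equation. So having many more than $L$ intersections calls for some special structure, and the familiar structures are planes and reguli. Theorem \ref{general} shows that no choice of $D$ brings the exponent below $4/3$ for all bounded $S$. The structure in our examples is arithmetic.

\subsection{Examples}

Consider first the lines $y = a+ct$, $z = d+bt$, with integer coefficients between $1$ and $p$. There are $p^4$ of them, and they intersect very often. But each plane $y = a+ct$ contains $p^2$ of the lines. To leave a bounded number in each plane, we could keep only a fraction $\sim p^{-2}$ of them.

We use instead the lines
\begin{equation} \label{lines}
y = (a + b \sqrt 2) + ct, \qquad z = d + (a - b \sqrt 2) t,
\end{equation}
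where again $a,b,c,d$ are integers between $1$ and $p$. This family is patterned on the Heisenberg example of Katz, {\L}aba, and Tao \cite{KLT} and on the Hermitian examples over finite fields (see \cite{EH} and \cite{Ko}). The conjugation $\sqrt 2 \mapsto - \sqrt 2$ replaces complex conjugation. There are $\gtrsim p^6$ intersecting pairs. The gain is that the parameters $(a,b,c,d)$ of the lines in any one plane are collinear, so a plane contains at most $p$ lines.

We then keep a fraction $1/p$ of the lines. This leaves $\sim p^3$ lines and $\gtrsim p^4$ intersections, which accounts for the exponent $4/3$. Independent random choices would leave too many lines in some planes. So we take $p$ prime, and we keep the lines whose parameters lie in a level set of a random polynomial modulo $p$.

Using an equation modulo $p$ to avoid collinear lattice points goes back to Erd\H{o}s (see \cite{Ro}). The use of random polynomials in extremal problems follows Bukh \cite{Bu}. Sudakov and Tomon \cite{ST} combined these ideas to get lower bounds for point-hyperplane incidences. Their construction is the closest one to ours that we know.

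\subsection{Outline of the paper}

Section 1 studies the lines (\ref{lines}) and counts their intersections. Section 2 contains the facts we need about random polynomials. In Section 3 we prove Theorems \ref{general} and \ref{nothree}, assuming two lemmas about the lines (\ref{lines}) that lie in an algebraic surface. Section 4 proves these two lemmas.

We write $A \lesssim B$ for $A \le CB$, where $C$ depends only on the parameters shown as subscripts. Throughout, $p$ is a prime which is large in terms of $D$ and $\eps$.

\section{A lattice of lines}

\subsection{The quadratic form}

For $v = (a,b,c,d) \in \CC^4$, define
$$ M(v) = \begin{pmatrix} a + b \sqrt 2 & c \\ d & a - b \sqrt 2 \end{pmatrix}, \qquad Q(v) = \det M(v) = a^2 - 2b^2 - cd. $$
Let $\ell_v$ be the line (\ref{lines}), in coordinates $(t,y,z)$. In the homogeneous coordinates $(1:t:y:z)$, its closure in $\CC\PP^3$ is the projectivization of the graph $\{ (x, M(v)x) : x \in \CC^2 \}$. The map $M$ is linear and injective, so different parameters give different lines. The closures of $\ell_v$ and $\ell_{v'}$ meet if and only if $Q(v-v')=0$.

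We call a vector $w$ \emph{null} if $Q(w)=0$. A \emph{null line} is an affine line in the parameter space whose direction is null. Suppose that $v,v'$ are real and that $v'-v = (a,b,c,d)$ is null with $c \neq 0$. Then $\ell_v$ and $\ell_{v'}$ meet in $\RR^3$, at the point where $t = -(a+b\sqrt 2)/c$.

\begin{lemma} \label{pencil}
Suppose that $A \subset \ZZ^4$ and that the closures of the lines $\ell_v$, $v \in A$, meet pairwise. Then $A$ lies in a null line. In particular, this holds if the lines lie in one plane of $\CC\PP^3$ or pass through one point of $\CC\PP^3$.
\end{lemma}

\begin{proof}
Fix $v_0 \in A$. The vectors $v - v_0$, $v \in A$, are null, and so are their differences. Hence $Q$ vanishes identically on their span $U \subset \QQ^4$. Suppose that $\dim U \ge 2$. Then $U$ contains a non-zero vector with $c=0$. This vector has $a^2 = 2b^2$, so $a=b=0$, and therefore $(0,0,0,1) \in U$. In the same way $(0,0,1,0) \in U$. But $Q(0,0,1,1) = -1$. So $\dim U \le 1$.
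\end{proof}

\subsection{Counting intersections}

Let $B = \{1, \dots, p\}^4$.

\begin{lemma} \label{nullvectors}
There is a set $W$ of $\sim p^2$ primitive null vectors $(a,b,c,d) \in \ZZ^4$, each with $|a|,|b|,|c|,|d| \le p/2$ and $c \ge p/20$.
\end{lemma}

\begin{proof}
We work in the principal ideal domain $\ZZ[\sqrt 2]$, and we write $\bar \gamma$ for the conjugate of $\gamma$. Let $X = \lfloor (p/10)^{1/2} \rfloor$ and
$$ \Omega = \{ x + y \sqrt 2 : x,y \in \ZZ, \ X \le x \le 2X, \ |y| \le X/10 \}. $$
Then $|\Omega| \sim p$. If $\gamma \in \Omega$, then $\gamma$ and $\bar\gamma$ both lie in $[0.85X, 2.15X]$.

We first check that a positive proportion of the pairs in $\Omega^2$ are coprime. Let $\mathfrak q$ be a prime ideal of norm $q$. The points $(\gamma, \bar \gamma)$ with $\gamma \in \mathfrak q$ form a lattice in $\RR^2$ whose non-zero vectors have length at least $q^{1/2}$. Since $0 \notin \Omega$, it follows that $|\Omega \cap \mathfrak q| \lesssim X^2/q$, uniformly in $\mathfrak q$. For fixed $\mathfrak q$, the ratio $|\Omega \cap \mathfrak q|/|\Omega|$ tends to $1/q$ as $X \to \infty$. At most two prime ideals lie over each rational prime. By dominated convergence, the proportion of pairs that are not coprime is at most
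$$ \sum_{\mathfrak q} q^{-2} + o(1) \le 2 \sum_{r \textrm{ prime}} r^{-2} + o(1) \le 0.91 + o(1). $$

To a coprime pair $(\gamma,\delta) \in \Omega^2$ we attach the vector $(a,b,c,d)$ given by
$$ a + b \sqrt 2 = \gamma \bar \delta, \qquad c = \gamma \bar \gamma, \qquad d = \delta \bar \delta. $$
It is null, and it obeys the size conditions. It is primitive, because $\gamma\bar\delta$, $\bar\gamma\delta$, $\gamma\bar\gamma$, $\delta\bar\delta$ generate the ideal $(\gamma,\delta)(\bar\gamma,\bar\delta) = (1)$.

The vector determines $\gamma/\delta = (a+b\sqrt2)/d$. So two coprime pairs with the same vector differ by a unit $\lambda$. Both $\lambda$ and $\bar\lambda$ lie in $[1/3,3]$. The totally positive units are the powers of $3 + 2 \sqrt 2$, so $\lambda = 1$. Thus different pairs give different vectors.
\end{proof}

Let $\Gamma$ be the graph with vertex set $B$ in which $v$ and $v'$ are adjacent when $v' - v \in W \cup (-W)$. Each $w \in W$ gives at least $(p/2)^4$ edges. So $\Gamma$ has $\sim p^6$ edges, and every vertex has degree $\lesssim p^2$. For $V \subset B$, let $e(V)$ be the number of edges with both ends in $V$, and let $\LL(V) = \{ \ell_v : v \in V \}$.

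\begin{lemma} \label{edgestopoints}
For every $V \subset B$ we have $|P_2(\LL(V))| \ge e(V)/20$.
\end{lemma}

\begin{proof}
The two lines of an edge meet at a point of $\RR^3$, because $c \ne 0$ on $W$. By Lemma \ref{pencil}, the edges giving any one point all lie in one null line. This null line is parallel to only one $w \in W$, since the vectors of $W$ are primitive and have $c>0$. Its lattice points form a progression with difference $w$. Since $c \ge p/20$, it contains at most $20$ edges.
\end{proof}

\section{Random polynomials}

\subsection{Independence}

Reduction modulo $p$ identifies $B$ with $\FF_p^4$. For $v \in \FF_p^4$, let
$$ \hat v = (v, Q(v)) \in \FF_p^5. $$
Fix an integer $k \ge 5$. Choose $F$ uniformly at random among the polynomials over $\FF_p$ in five variables of degree at most $k$. For $j \in \FF_p$, define
$$ V_j = \{ v \in B : F(\hat v) = j \}. $$

The next interpolation lemma is classical (compare \cite{EGH}).

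\begin{lemma} \label{indep}
Suppose that $Y \subset \FF_p^5$ has at most $2k+1$ points, and no $k+2$ of them are collinear. Then the values $F(x)$, $x \in Y$, are independent and uniformly distributed. In particular, this holds whenever $|Y| \le k+1$.
\end{lemma}

\begin{proof}
It suffices to find, for each $x \in Y$, a polynomial of degree at most $k$ which vanishes on $Y \setminus \{x\}$ and not at $x$. Sort the points of $Y \setminus \{x\}$ into groups, according to the line joining them to $x$. Each group has at most $k$ points. List the points as $y_1, y_2, \dots$, one group after another. There are at most $2k$ of them, and $y_i$ and $y_{i+k}$ are never in the same group. So for $1 \le i \le k$ there is an affine function which is non-zero at $x$ and vanishes at whichever of $y_i, y_{i+k}$ exist. Multiply these $k$ functions together.
\end{proof}

\subsection{Level sets and lines}

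Let $s$ be an integer with $1 \le s \le c_0 p$, where $c_0>0$ is a small absolute constant. For a line $\lambda = \{ v + tw \} \subset \FF_p^4$, define a polynomial in $t$ by
$$ F_\lambda(t) = F(v + tw, Q(v+tw)). $$
We call $F$ \emph{good} if no $F_\lambda$ is equal to one of the constant polynomials $1, \dots, s$.

\begin{lemma} \label{good}
The polynomial $F$ is good with probability at least $9/10$. If $F$ is good and $1 \le j \le s$, then the following hold.
\begin{enumerate}
\item Each null line in $\RR^4$ contains at most $k$ points of $V_j$.
\item Each line in $\RR^4$ contains at most $2k$ points of $V_j$.
\item No $k+1$ of the points $\hat v$, $v \in V_j$, are collinear in $\FF_p^5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ have direction $w$. If $Q(w)=0$ in $\FF_p$, then the image of the linear map $F \mapsto F_\lambda$ is the space of polynomials of degree at most $k$. Otherwise the image is the space of polynomials of degree at most $2k$. There are $\lesssim p^5$ lines of the first kind and $\lesssim p^6$ of the second. So $F$ fails to be good with probability
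$$ \lesssim s \left( p^5 p^{-k-1} + p^6 p^{-2k-1} \right) \lesssim s/p. $$
This is at most $1/10$ if $c_0$ is small enough.

Suppose that $F$ is good. Then $F_\lambda - j$ is a non-zero polynomial. So $V_j$ has at most $k$ points on a line of the first kind, and at most $2k$ on a line of the second kind. A line in $\RR^4$ containing two points of $B$ has a primitive integer direction $w$. Its points in $B$ reduce to distinct points of a line in $\FF_p^4$ with direction $w$. This proves (1) and (2).

If three points $\hat v$ are collinear, then the corresponding points $v$ lie on a line along which $Q$ agrees with an affine function at three places. That line is of the first kind, and (3) follows.
\end{proof}

\subsection{Counting edges}

We will have to delete a few points from our random set. The next lemma says that this does no harm.

\begin{lemma} \label{robust}
There is an absolute constant $c_1>0$ so that the following holds. Let $V \subset B$ be a random set. Suppose that the events $v \in V$ all have probability $\sigma \ge p^{-2}$, and that any four of them are independent. Then with probability at least $7/10$, we have $|V| \le 10 \sigma p^4$, and
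$$ e(V') \gtrsim \sigma^2 p^6 \quad \textrm{for every } V' \subset V \textrm{ with } |V \setminus V'| \le c_1 \sigma p^4. $$
\end{lemma}

\begin{proof}
The mean of $e(V)$ is $\sim \sigma^2 p^6$. Disjoint edges contribute nothing to its variance, and $\Gamma$ has $\lesssim p^8$ pairs of edges with a common vertex. So the variance is $\lesssim \sigma^2 p^6 + \sigma^3 p^8 \lesssim \sigma^3 p^8$. Let $d(v)$ be the number of neighbors of $v$ in $V$. The same count shows that $\sum_{v \in V} d(v)^2$ has mean $\lesssim \sigma^3 p^8$. By the inequalities of Markov and Chebyshev, each of the estimates
$$ |V| \le 10 \sigma p^4, \qquad e(V) \gtrsim \sigma^2 p^6, \qquad \sum_{v \in V} d(v)^2 \lesssim \sigma^3 p^8 $$
holds with probability at least $9/10$. When all three hold, Cauchy-Schwarz gives
$$ e(V) - e(V') \le \sum_{v \in V \setminus V'} d(v) \lesssim (c_1 \sigma p^4)^{1/2} (\sigma^3 p^8)^{1/2} = c_1^{1/2} \sigma^2 p^6. $$
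For small $c_1$, this shows that $e(V') \ge e(V)/2$.
\end{proof}

\section{The probabilistic part of the proof}

\subsection{Two geometric lemmas}

If $Z$ is the zero set of a non-zero polynomial in $(t,y,z)$, let
$$ B(Z) = \{ v \in B : \ell_v \subset Z \}. $$
A \emph{smooth quadric} means a degree $2$ surface which is smooth as a surface in $\CC\PP^3$. Let $\mathcal A$ be the family of all $11$-element sets that lie in $B(Z)$ for some smooth quadric $Z$ and do not lie in a line of $\RR^4$. The following two lemmas are proved in Section 4.

\begin{lemma} \label{quadrics}
We have $|\mathcal A| \lesssim p^{40/3}$.
\end{lemma}

\begin{lemma} \label{surfaces}
Let $m = \binom{D+3}{3}$. As $Z$ ranges over the surfaces of degree at most $D$, there are $\lesssim_D p^{4m}$ different sets $B(Z)$. Each of them is contained in the union of $\lesssim_D 1$ lines of $\RR^4$ and a set of $\lesssim_D p^{2/3}$ points of $B$.
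\end{lemma}

\subsection{The main construction}

\begin{prop} \label{construction}
For each $D \ge 2$ there is an integer $S_D$, with $S_2=10$, so that the following holds. If $p$ is large and $1 \le s \le c_0 p$, then there is a set $V' \subset B$ so that
$$ |V'| \le 10 s p^3, \qquad e(V') \gtrsim s^2 p^4, $$
and each surface of degree at most $D$ contains at most $S_D s$ lines of $\LL(V')$.
\end{prop}

\begin{proof}
Let $V = V_1 \cup \dots \cup V_s$, for a value of $k \ge 5$ chosen below. By Lemma \ref{indep}, we can apply Lemma \ref{robust} with $\sigma = s/p$. It suffices to delete at most $c_1 s p^3$ points so that the remaining set $V'$ obeys
\begin{equation} \label{goal}
|V' \cap V_j \cap B(Z)| \le S_D
\end{equation}
for all $1 \le j \le s$ and all $Z$ of degree at most $D$.

Suppose first that $D=2$. We take $k=5$. Call a set $A \in \mathcal A$ \emph{bad} if no $7$ of the points $\hat v$, $v \in A$, are collinear, and $A \subset V_j$ for some $1 \le j \le s$. By Lemmas \ref{indep} and \ref{quadrics}, the expected number of bad sets is at most
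$$ s p^{-11} |\mathcal A| \lesssim s p^{7/3}. $$
So with probability at least $1/2$, the polynomial $F$ is good, the conclusion of Lemma \ref{robust} holds, and there are $\lesssim s p^{7/3}$ bad sets. Fix such an $F$. Delete one point from each bad set to get $V'$. For large $p$, we have deleted at most $c_1 s p^3$ points.

We check (\ref{goal}) using the classification of quadrics in $\CC\PP^3$. If $Z$ is a plane, or an irreducible cone, then any two lines in $Z$ meet. By Lemma \ref{pencil} and Lemma \ref{good}(1), $|V_j \cap B(Z)| \le 5$. If $Z$ is a union of two planes, then it follows that $|V_j \cap B(Z)| \le 10$.

Finally, let $Z$ be smooth, and suppose that $V' \cap V_j \cap B(Z)$ contains an $11$-element set $A$. By Lemma \ref{good}(2), $A \in \mathcal A$. By Lemma \ref{good}(3), $A$ is bad. But then one of its points was deleted. This contradiction proves (\ref{goal}) with $S_2=10$.

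Now suppose that $D \ge 3$. We take $k = 12m+6$, with $m$ as in Lemma \ref{surfaces}. For each set $B(Z)$, fix a cover as in that lemma, and let $E$ be its set of $\lesssim_D p^{2/3}$ extra points. By Lemma \ref{indep}, the probability that one of the sets $E$ has $k+1$ points in one of $V_1, \dots, V_s$ is
$$ \lesssim_D p^{4m} \cdot s \cdot p^{\frac23 (k+1)} p^{-(k+1)} \le p^{-4/3}. $$
So we can choose a good $F$ for which this does not happen and for which the conclusion of Lemma \ref{robust} holds. Each $V_j$ then has at most $k$ points in $E$ and at most $2k$ points on each of the $\lesssim_D 1$ lines in the cover. So (\ref{goal}) holds with $V'=V$ and a constant $S_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We can assume that $L$ is large in terms of $D$, since otherwise two crossing lines will do. Let $c_2>0$ be a small absolute constant, and let
$$ s = \min \left( \lfloor S/S_D \rfloor, \lfloor c_2 L^{1/4} \rfloor \right) \ge 1. $$
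Let $x = (L/(10s))^{1/3}$, and choose a prime $p \in [x/2,x]$. Then $p \gtrsim L^{1/4}$. So $p$ is large, and $s \le c_0 p$ if $c_2$ is small enough.

Take $\LL = \LL(V')$, with $V'$ from Proposition \ref{construction}. It has at most $L$ lines, and at most $S$ of them lie in any surface of degree at most $D$. By Lemma \ref{edgestopoints},
$$ |P_2(\LL)| \gtrsim s^2 p^4 \sim L^{4/3} s^{2/3} \gtrsim_D \min \left( L^{4/3} S^{2/3}, L^{3/2} \right). $$
\end{proof}

\subsection{Removing coplanar triples}

\begin{proof}[Proof of Theorem \ref{nothree}]
We can assume that $\eps<1$ and that $L$ is large. By Lemma \ref{pencil}, three coplanar or concurrent lines of $\LL(B)$ have parameters on a null line. We count these triples.

There are $\lesssim_\eps r^{2+\eps}$ null vectors in $\ZZ^4$ of length at most $r$. Indeed, if $(a,b) \ne (0,0)$, then $cd = a^2-2b^2 \ne 0$ and we use the divisor bound, while the case $(a,b)=(0,0)$ gives $\lesssim r$ vectors. A primitive vector of length $\sim r$ is the direction of $\lesssim p^4 (p/r)^2$ collinear triples in $B$. Summing over dyadic $r \lesssim p$, we find $\lesssim_\eps p^{6+\eps}$ triples in $B$ on null lines.

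Take $k=5$ and $s=1$. Form $V$ by keeping each point of $V_1$ independently with probability $p^{-\eps}$. Lemma \ref{robust} applies with $\sigma = p^{-1-\eps}$. The expected number of triples of $V$ on null lines is $\lesssim_\eps \sigma^3 p^{6+\eps} = p^{3-2\eps}$. The expected number of bad sets in $V$ is $\lesssim p^{(7/3)-11\eps}$. Both are much smaller than $\sigma p^4 = p^{3-\eps}$.

So with positive probability, $F$ is good, the conclusion of Lemma \ref{robust} holds, and we can destroy all these triples and bad sets by deleting at most $c_1 \sigma p^4$ points. Among the remaining lines, no three are coplanar or concurrent. At most $10$ lie in any degree $2$ surface, by the argument in Proposition \ref{construction}. There are at most $10 p^{3-\eps}$ lines, and by Lemma \ref{edgestopoints} they have $\gtrsim p^{4-2\eps}$ intersection points. Choose $p$ so that $10p^{3-\eps} \le L \lesssim p^{3-\eps}$. The theorem follows, because $4-2\eps \ge (3-\eps)(\frac43-\eps)$.
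\end{proof}

\section{Estimates about lattice lines in algebraic surfaces}

It remains to prove Lemmas \ref{quadrics} and \ref{surfaces}. Here we view $Z$ as a complex surface, and we write
$$ \Sigma(Z) = \{ v \in \CC^4 : \ell_v \subset Z \}, $$
so that $B(Z) = B \cap \Sigma(Z)$.

\subsection{Lines in a smooth quadric}

We use the following classical facts (see \cite{Ha}). The Pl\"ucker embedding identifies the lines of $\CC\PP^3$ with the points of a quadric $G \subset \CC\PP^5$. The lines in a smooth quadric surface form two rulings. Each ruling is a smooth conic, equal to the intersection of $G$ with a plane. Lines in the same ruling are disjoint, and lines in different rulings meet. Three pairwise disjoint lines lie in exactly one quadric surface.

\begin{lemma} \label{conics}
If $Z$ is a smooth quadric, then either $\Sigma(Z)$ lies in a line, or the parameters of each ruling lie in a smooth conic in an affine plane of $\CC^4$.
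\end{lemma}

\begin{proof}
The Pl\"ucker coordinates of $\ell_v$ are, up to signs, the number $1$, the four entries of $M(v)$, and $\det M(v)$. After a linear change of coordinates, they are $(1:v:Q(v))$. So $(1:v)$ is obtained by projecting from the point $o=(0:0:1)$. This point lies in $G$. It represents the line at infinity of the planes $t=\textrm{constant}$, and that line meets no $\ell_v$.

If $o$ lies in the plane of neither ruling, then the projection maps both planes isomorphically onto their images, and we get two smooth conics. Suppose that $o$ lies in the plane of one ruling. Then $o$ belongs to that ruling, and the ruling projects into a line. Every line of the other ruling meets the line represented by $o$, so it is not of the form $\ell_v$.
\end{proof}

The next proof is based on Jarn\'ik's argument \cite{Ja} for lattice points on convex curves.

\begin{proof}[Proof of Lemma \ref{quadrics}]
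Let $Z$ be a smooth quadric so that $B(Z)$ contains a set of $\mathcal A$. By Lemma \ref{conics}, $B(Z)$ lies in two smooth conics, one for each ruling. Take the ruling with more parameters in $B$. It has at least $6$ of them, so its conic is real: an ellipse, parabola, or hyperbola in a plane of $\RR^4$. Take the branch containing more of these parameters, and let $n = n(Z)$ be their number. Then $n \ge 3$ and $|B(Z)| \le 4n$.

These $n$ points are the vertices of a strictly convex polygon. Its perimeter is $\lesssim p$, and its exterior angles add up to $2\pi$. By Markov's inequality, at least $n/2$ of the vertices have exterior angle $\lesssim 1/n$ and have both adjacent sides of length $\lesssim p/n$. Such a vertex and its two neighbors span a triangle of area $\lesssim p^2/n^3$. A non-degenerate triangle with vertices in $\ZZ^4$ has area at least $1/2$. Therefore
$$ n(Z) \lesssim p^{2/3}. $$

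Next we count the quadrics with $r \le n(Z) < 2r$. Each one gives at least $r/2$ ordered triples $(v,v',v'')$ in $B$ with $|v'-v|, |v''-v| \lesssim p/r$. There are $\lesssim p^4 (p/r)^8$ such triples in all. The three lines of a triple lie in one ruling, so they determine $Z$. Hence there are $\lesssim p^{12} r^{-9}$ such quadrics. Each of them contributes $\lesssim r^{11}$ sets to $\mathcal A$. Summing over dyadic $r$,
$$ |\mathcal A| \lesssim \sum_{r \lesssim p^{2/3}} p^{12} r^{2} \lesssim p^{40/3}. $$
\end{proof}

\subsection{Lines in a surface of degree $D$}

We use the theorem of Bombieri and Pila.

\begin{theorem}[\cite{BP}] \label{bp}
A real plane algebraic curve of degree $e \ge 2$ which is irreducible over $\CC$ contains at most $C(e,\eta) N^{(1/e)+\eta}$ points of $\{1,\dots,N\}^2$, for every $\eta>0$.
\end{theorem}

The same bound holds for an irreducible complex curve which is not real. The real points of such a curve also lie on the conjugate curve, so there are at most $e^2$ of them by Bezout's theorem.

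\begin{proof}[Proof of Lemma \ref{surfaces}]
For $A \subset B$, let $I(A)$ be the space of polynomials of degree at most $D$ that vanish on every line of $\LL(A)$. The polynomial defining $Z$ lies in $I(B(Z))$. Therefore $B(Z)$ is exactly the set of $v \in B$ so that every polynomial in $I(B(Z))$ vanishes on $\ell_v$. The space of all polynomials of degree at most $D$ has dimension $m$. So $I(B(Z)) = I(A)$ for some $A \subset B(Z)$ with $|A| \le m$. This set $A$ determines $B(Z)$, and there are $\lesssim_D p^{4m}$ choices for $A$.

To find the cover, we can treat each irreducible component of $Z$ over $\CC$ separately. If $Z$ is a plane, then $B(Z)$ lies in a line by Lemma \ref{pencil}. Suppose that $Z$ is irreducible and is not a plane. It is classical that a plane is the only irreducible surface containing a two-dimensional family of lines (see \cite{Ko}). So $\dim \Sigma(Z) \le 1$.

Substituting (\ref{lines}) into the equation of $Z$ and expanding in powers of $t$, we see that $\Sigma(Z)$ is cut out by $D+1$ equations of degree at most $D$. By Bezout's inequality, it is a union of $\lesssim_D 1$ points and irreducible curves, each of degree $\lesssim_D 1$. A complex line meets $\RR^4$ in a subset of a real line. So it remains to show that each curve $C$ which is not a line contains $\lesssim_D p^{2/3}$ points of $B$.

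Choose a coordinate $v_i$ which is not constant on $C$. Since $C$ is not a line, some other coordinate $v_j$ is not an affine function of $v_i$ on $C$. The projection to the $(v_i,v_j)$-plane maps $C$ into an irreducible curve of degree $e$, with $2 \le e \lesssim_D 1$. Each fiber has at most $\deg C$ points. Theorem \ref{bp} with $\eta = 1/6$ now gives $|C \cap B| \lesssim_D p^{2/3}$.
\end{proof}

\end{document}
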